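# The Markov group problem for von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kendall's Markov group conjecture, proved in December 2026, says that an invertible Markov semigroup on a countable set has a bounded generator. We settle the corresponding problem for quantum Markov semigroups. On a von Neumann algebra with separable predual, all invertible quantum Markov semigroups are bounded perturbations of automorphism groups if and only if the algebra is a direct sum of matrix algebras of bounded size. For these algebras it suffices that the time-one map be bounded below.

## 1. The problem and the results

Let $\mathcal M$ be a von Neumann algebra with separable predual $\mathcal M_*$. A *quantum Markov semigroup* (QMS) is a $C_0$-semigroup $(T_t)$ on $\mathcal M_*$ whose adjoints $T_t^*$ are unital and completely positive. We say that it has **bounded noise** if its generator is $G=A+B$, where $B$ is bounded and $A$ generates the predual of a one-parameter group of $*$-automorphisms.

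A QMS with bounded noise extends to a $C_0$-group of bounded operators. The Markov group problem asks for the converse:

> If $T_1$ is invertible as a bounded operator, must $T$ have bounded noise?

The inverse is not assumed positive. Continuous automorphism groups of $\ell^\infty$ are trivial, so for $\mathcal M=\ell^\infty$ this is exactly Kendall's 1967 question [2].

**Previous results.** Early work on Kendall's question includes Williams [3]. Glück [4] proved the conjecture for direct sums of finite chains, through a universal norm estimate for bounded generators of positive semigroups on Banach lattices. The best result is the recent preprint [5]. It proves the conjecture for $\ell^\infty$, assuming only that $T_1$ is bounded below. These results are all commutative. The formulation above for general $\mathcal M$ is ours, and we know of no earlier treatment of it.

**Theorem A.** *Let $\mathcal M=\bigoplus_{j\in I}M_{n_j}(\mathbb C)$, with $I$ countable and all $n_j\le n$. Let $(T_t)$ be a $C_0$-semigroup of completely positive, trace non-increasing maps on $\mathcal M_*$. Suppose that $\|T_1x\|\ge\delta\|x\|$ for all $x$, where $\delta>0$. Then there are Hermitian matrices $H_j$ such that*
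$$G=-i\Big[\bigoplus_jH_j,\ \cdot\ \Big]+B,\qquad \|B\|\le C(n,\delta),$$
*with equality of domains. The operator $B$ generates a uniformly continuous completely positive semigroup. In particular, $T$ extends to a group.*

**Theorem B.** *For a von Neumann algebra $\mathcal M$ with separable predual, the following are equivalent.*

1. *$\mathcal M\cong\bigoplus_jM_{n_j}(\mathbb C)$ with $\sup_j n_j<\infty$.*
2. *Every QMS with $T_1$ bounded below has bounded noise.*
3. *Every QMS with $T_1$ invertible has bounded noise.*

The case $n=1$ of Theorem A recovers the boundedness theorem of [5], which we do not use. The cases $n\ge2$ and the classification are new. Our constant does not depend on the number of blocks, but it is not explicit. It must depend on $n$: we show that $C(n,\frac12)\ge(n-1)/12$.

There are two obstacles to a reduction to the commutative case. The block label is not a Markov chain. Also, the norms $\|H_j\|$ may be unbounded, so the blocks can act as arbitrarily fast clocks that record when jumps occur.

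**Method.** We start from the key idea of Deschamps, Fagnola, Sasso and Umanità [1, Proposition 5 and Theorem 12]. Continuous automorphic dynamics on an atomic algebra cannot move the minimal central projections. It therefore acts by unitary conjugation in each block, and a block Hamiltonian splits off from the generator.

Lemma 1 is a stable form of this rigidity, in which approximate recurrence replaces the automorphism property. We use it to show that an evolution that is bounded below spends little time in noisy blocks (§§4–5). A dimension count then excludes very noisy blocks (§6), and we split off the Hamiltonian (§7).

## 2. Notation

Until §8, $X$ is the $\ell^1$-sum of the spaces $X_j=M_{n_j}$ with the trace norm, where $n_j\le n$. Put $d=n^2$. Write $P_j$ for the block projections and $P_C=\sum_{j\in C}P_j$.

An *operation* is a completely positive, trace non-increasing map. Operations are contractions. For an operation $S$ on $X$ put
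$$\Phi_j=P_jS|_{X_j},\qquad O_j=(1-P_j)S|_{X_j}.$$
For a map $\Phi$ on $M_r$, let $e(\Phi)$ be its distance in operator norm from the set of unitary conjugations. Then
$$\|\Phi_jv\|+\|O_jv\|\le\|v\|,\qquad \|\Phi_jv\|\ge(1-e(\Phi_j))\|v\|,\qquad \|O_j\|\le e(\Phi_j).\tag{1}$$
For an operation $R$ and unit vectors $\psi,\varphi\in\mathbb C^{n_j}$, 2-positivity and Hölder's inequality give
$$\|R(\psi\varphi^*)\|^2\le\operatorname{tr}R(\psi\psi^*)\,\operatorname{tr}R(\varphi\varphi^*)\le\operatorname{tr}R(\psi\psi^*).\tag{2}$$

For a Laurent polynomial $g$, let $\|g\|_1$ be the sum of the moduli of its coefficients. Let $\mathcal P$ be the compact set of monic polynomials of degree $1,\dots,d$ with all roots on the unit circle. Each $p\in\mathcal P$ has $\|p\|_1\le2^d$.

## 3. Rigidity of a block

**Lemma 1.** *For $0<\eta\le\frac1{2n}$ there is $\varepsilon_0=\varepsilon_0(n,\eta)>0$ with the following property. Let $S$ be an operation with $\eta\le e(\Phi_j)\le\frac1{2n}$. For every $p\in\mathcal P$ and every unit $\psi\in\mathbb C^{n_j}$, there is a unit $\varphi\in\mathbb C^{n_j}$ with*
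$$\|p(S)(\psi\varphi^*)\|>\varepsilon_0.$$

*Proof.* Suppose not, and take counterexamples $S_k$ on spaces $X^{(k)}$ with $\varepsilon_0=1/k$. After passing to a subsequence and changing bases, the block is a fixed $M_r$ and $\psi$ is fixed. We write $P$ for the projection onto this block. We may assume that the polynomials converge to some $p\in\mathcal P$, and that the compressions $\Phi^{(k)}=PS_kP$ converge to some $\Phi$. Then $e(\Phi)\ge\eta$, and $p(S_k)(\psi\varphi^*)\to0$ for every $\varphi$.

The $S_k$ induce a contraction $\tilde S$ on $\ell^\infty(X^{(k)})/c_0(X^{(k)})$. The constant sequences $\psi\varphi^*$ generate a finite-dimensional invariant subspace annihilated by $p(\tilde S)$. On it, $\tilde S$ is a contraction with unimodular eigenvalues. Hence it is diagonalizable, and it has arbitrarily high powers arbitrarily close to the identity. Along a further subsequence there are therefore $m_k\ge2$ with
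$$\|S_k^{m_k}(\psi\varphi^*)-\psi\varphi^*\|\to0\quad\text{for all }\varphi.$$
We may also assume $PS_k^{m_k}P\to\Psi$ and $PS_k^{m_k-1}P\to\Theta$, where $\Psi,\Theta$ are operations on $M_r$.

We first show that $\Psi=\mathrm{id}$. Write $\Psi(v)=\operatorname{tr}_E(WvW^*)$ with a contraction $W:\mathbb C^r\to\mathbb C^r\otimes E$. Since $\Psi(\psi\psi^*)=\psi\psi^*$, we have $W\psi=\psi\otimes\xi$ for a unit vector $\xi$. Then $\Psi(\psi\varphi^*)=\psi\varphi^*$ gives $(1\otimes\xi^*)W\varphi=\varphi$. As $W$ is a contraction, $W\varphi=\varphi\otimes\xi$ for all $\varphi$. So $\Psi=\mathrm{id}$.

Let $\mathbf 1$ be the unit of the block. Since $\Psi=\mathrm{id}$ and the $S_k$ are contractions, $(1-P)S_k^{m_k}\mathbf 1\to0$. Since $e(\Phi^{(k)})\le\frac1{2n}$, we have $S_k\mathbf 1\ge\Phi^{(k)}\mathbf 1\ge\frac12\mathbf 1$. Thus
$$0\le(1-P)S_k^{m_k-1}\mathbf 1\le2(1-P)S_k^{m_k}\mathbf 1\to0.$$
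By positivity, $(1-P)S_k^{m_k-1}P\to0$. It follows that $\Phi\Theta=\Psi=\mathrm{id}$.

Every product of a Kraus operator of $\Phi$ with one of $\Theta$ is then a scalar, and some such product is nonzero. So the Kraus operators of $\Phi$ are proportional to one another, and $\Phi(v)=VvV^*$ for some $V$. Both $\Phi$ and its inverse are contractions, so $V$ is unitary. This contradicts $e(\Phi)\ge\eta$. ∎

## 4. A filter inequality

Call $(\Phi,\nu)$ *admissible* if $\Phi$ is a linear map on $M_r$ for some $r\le n$, $\nu$ is a seminorm on $M_r$, and
$$\tfrac12\|v\|\le\|\Phi v\|\le\|v\|-\nu(v)\quad\text{for all }v.$$
By (1), the pair $(\Phi_j,\|O_j\,\cdot\,\|)$ is admissible whenever $e(\Phi_j)\le\frac12$. For fixed $r$, the admissible pairs form a compact set under uniform convergence on the unit ball. Define
$$p_\Phi(z)=\prod_\lambda\big(z-\lambda/|\lambda|\big)\in\mathcal P,$$
where $\lambda$ runs over the eigenvalues of $\Phi$ with multiplicity. This polynomial depends continuously on $\Phi$.

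**Lemma 2.** *If $(\Phi,\nu)$ is admissible, $|\zeta|=1$ and $p_\Phi(\zeta)\ne0$, then $\nu(v)<\|(\zeta-\Phi)v\|$ for all $v\ne0$.*

*Proof.* Put $b=(\zeta-\Phi)v\neq0$, and suppose $\nu(v)\ge\|b\|$. By Hahn–Banach there is a linear functional $f$ with $|f|\le\nu$ and $f(v)=\nu(v)$. Consider the rational function
$$F(w)=f\big((\zeta-w\Phi)^{-1}b\big).$$
It has no pole on $[0,\infty)$, because $p_\Phi(\zeta)\ne0$. It vanishes at infinity, because $\Phi$ is invertible. Its Taylor coefficients at $0$ are $c_m=\zeta^{-m-1}f(\Phi^mb)$, and
$$\sum_m|c_m|\le\sum_m\big(\|\Phi^mb\|-\|\Phi^{m+1}b\|\big)\le\|b\|\le\nu(v)=F(1)=\sum_mc_m.$$
So all $c_m\ge0$. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence has a singularity on the positive axis. Hence $F$ is entire, and so $F=0$. This contradicts $F(1)\ge\|b\|>0$. ∎

For a finitely supported sequence $u$ on $\mathbb Z$ with values in a normed space, put $\|u\|_1=\sum_m\|u(m)\|$ and $(\sigma u)(m)=u(m+1)$. For any pair satisfying $\|\Phi v\|+\nu(v)\le\|v\|$, define
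$$\Delta(u)=\|(\sigma-\Phi)u\|_1-\sum_m\nu(u(m)).$$
This functional is absolutely homogeneous and 3-Lipschitz. It is nonnegative, since $\|(\sigma-\Phi)u\|_1\ge\|u\|_1-\|\Phi u\|_1$.

**Lemma 3.** *For $\varepsilon>0$ there is a finite set $\mathcal G=\mathcal G(n,\varepsilon)$ of Laurent polynomials such that, for all admissible pairs and all finitely supported $u$,*
$$\|p_\Phi(\sigma)u\|_1\le\varepsilon\|u\|_1+\sum_{g\in\mathcal G}\Delta(g(\sigma)u).$$

As in Glück [4], the proof combines a limiting construction with Gelfand's theorem: an invertible isometry with spectrum $\{1\}$ is the identity.

*Proof.* Enumerate the Laurent polynomials with Gaussian rational coefficients as $g_1,g_2,\dots$. Suppose that, for every $k$, the set $\{kg_1,\dots,kg_k\}$ fails for some $(\Phi_k,\nu_k,u_k)$ with $\|u_k\|_1=1$. Then $\varepsilon<\|p_{\Phi_k}(\sigma)u_k\|_1\le2^d$, and $\Delta_k(g_l(\sigma)u_k)\le2^d/k$ for $l\le k$. By approximation,
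$$\Delta_k(g(\sigma)u_k)\to0\quad\text{for every Laurent polynomial }g.$$

Pass to a subsequence along which $(\Phi_k,\nu_k)\to(\Phi,\nu)$ and the limit
$$[g]=\lim_k\|g(\sigma)u_k\|_1$$
exists for every $g$. This is a seminorm, and $[p_\Phi]\ge\varepsilon$. Let $Y$ be the Banach space obtained by dividing out its kernel and completing. Multiplication by $z$ induces an invertible isometry $Z$ of $Y$.

Let $|\zeta|=1$ and $p_\Phi(\zeta)\ne0$. By Lemma 2 and compactness of the unit sphere, there is $\kappa>0$ such that $\|(\zeta-\Phi_k)v\|-\nu_k(v)\ge\kappa\|v\|$ for all $v$ and all large $k$. Consequently, for every finitely supported $w$,
$$\kappa\|w\|_1\le\Delta_k(w)+\|(\sigma-\zeta)w\|_1.$$
Taking $w=g(\sigma)u_k$ and passing to the limit gives $\kappa[g]\le[(z-\zeta)g]$. So $\zeta$ is not an approximate eigenvalue of $Z$.

The spectrum of $Z$ lies in the unit circle and therefore consists of approximate eigenvalues. Hence it is contained in the finite set of roots of $p_\Phi$. By Gelfand's theorem, $Z$ is scalar on each of its Riesz spectral subspaces. Thus $p_\Phi(Z)=0$, contradicting $[p_\Phi]\ge\varepsilon$. ∎

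Now let $S$ be an operation on $X$, and let $\Delta_j$ be the functional of the pair $(\Phi_j,\|O_j\,\cdot\,\|)$. For finitely supported $u:\mathbb Z\to X$,
$$\sum_j\Delta_j(P_ju)\le\|(\sigma-S)u\|_1.\tag{3}$$
To see this, take norms in the identity
$$\sum_j(\sigma-\Phi_j)P_ju=(\sigma-S)u+\sum_jO_jP_ju.$$
The summands on the left lie in different blocks, so their norms add.

## 5. Noisy blocks are rarely occupied

**Proposition 4.** *Let $S$ be an operation with $\|S^Lx\|\ge\delta\|x\|$ for all $x$, where $L\ge1$. Let $0<\eta\le\frac1{2n}$ and $C=\{j:\eta\le e(\Phi_j)\le\frac1{2n}\}$. There is $K_0=K_0(n,\delta,\eta)$, independent of $L$, such that*
$$\sum_{m=0}^{L-1}\|P_CS^m\rho\|\le K_0\|\rho\|\qquad(\rho\ge0).$$

*Proof.* Take $\varepsilon_0$ from Lemma 1 and put $\varepsilon=\delta\varepsilon_0/8$. Take $\mathcal G$ from Lemma 3 and put $\Gamma=\sum_{g\in\mathcal G}\|g\|_1$. Choose $\theta\in(0,1)$ with
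$$3\Gamma\theta/\delta+d2^d\theta\le\varepsilon_0/4.$$

By compactness of $\mathcal P$, we can partition $C$ into at most $J(n,\varepsilon)$ parts so that, on each part, all $p_{\Phi_j}$ are within $\varepsilon$ of one $p\in\mathcal P$ in the norm $\|\cdot\|_1$. Fix a part, its polynomial $p$ and its projection $P$. Sum Lemma 3 over this part, and apply (3) to each $g(\sigma)u$. Since all $\Delta_j\ge0$, we get
$$\|Pp(\sigma)u\|_1\le2\varepsilon\|Pu\|_1+\Gamma\|(\sigma-S)u\|_1.\tag{4}$$

Let $R=S(1-\theta P)$. This operation kills the system with probability $\theta$ at each visit to the part, and
$$\|Rx\|\le\|x\|-\theta\|Px\|.$$
We show that every state in the part survives $L$ steps of $R$ with probability bounded below.

Let $\|y\|=1$. Put $u(m)=R^my$ for $0\le m<L+d$, and $u(m)=0$ otherwise. Telescoping gives $\theta\|Pu\|_1\le1$. Apart from two endpoint terms of norm at most one, $(\sigma-S)u$ equals $-\theta SPu$. So $\|(\sigma-S)u\|_1\le3$.

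Put $f=p(R)y$. Then $(p(\sigma)u)(m)=R^mf$ for $0\le m<L$, so (4) yields
$$\theta\sum_{m<L}\|PR^mf\|\le2\varepsilon+3\Gamma\theta.$$
Since $S^L-R^L=\theta\sum_{m<L}S^{L-m}PR^m$, it follows that
$$\delta\|f\|\le\|S^Lf\|\le2^d\|R^Ly\|+2\varepsilon+3\Gamma\theta.$$
Also $\|p(S)-p(R)\|\le d2^d\theta$. By the choice of $\varepsilon$ and $\theta$,
$$\|p(S)y\|\le2^d\delta^{-1}\|R^Ly\|+\varepsilon_0/2.$$

Given a unit vector $\psi$ in a block of the part, take $y=\psi\varphi^*$ from Lemma 1. Then $\|R^Ly\|\ge c:=2^{-d-1}\delta\varepsilon_0$, and (2) gives $\operatorname{tr}R^L(\psi\psi^*)\ge c^2$. By linearity,
$$\operatorname{tr}R^L\omega\ge c^2\operatorname{tr}\omega\qquad(0\le\omega\in PX).$$
For such $\omega$ we have $S\omega\ge R\omega$. As $R$ does not increase the trace, $\operatorname{tr}R^{L-1-m}S\omega\ge c^2\operatorname{tr}\omega$ for $0\le m<L$.

Finally, take traces in the last-exit decomposition
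$$S^L\rho=R^L\rho+\theta\sum_{m<L}R^{L-1-m}SPS^m\rho.$$
This gives $\theta c^2\sum_{m<L}\|PS^m\rho\|\le\|\rho\|$. Summing over the parts proves the claim with $K_0=J/(\theta c^2)$. ∎

From now until §8, $T$ is as in Theorem A. Note that $\|T_tx\|\ge\delta\|x\|$ for $t\le1$, and $\|T_tx\|\ge\delta^2\|x\|$ for $t\le2$.

Let $\Phi_j(t)$ and $O_j(t)$ be the block maps of $T_t$, and put $e_j(t)=e(\Phi_j(t))$. This function is continuous and vanishes at $0$. The semigroup law gives
$$\Phi_j(s+t)=\Phi_j(t)\Phi_j(s)+P_jT_tO_j(s),\tag{5}$$
and hence $e_j(s+t)\le e_j(t)+2e_j(s)$. For $0<\eta\le\frac1{2n}$ define
$$\tau_j=\inf\{t:e_j(t)\ge\eta\}\in(0,\infty],\qquad F(r)=\{j:\tau_j\le r\}.$$

**Corollary 5.** *There is $K=K(n,\delta,\eta)$ such that, for every state $\rho$ and $0<r\le1$,*
$$\int_0^1\|P_{F(r)}T_t\rho\|\,dt\le Kr.$$

*Proof.* Put $w_j=\int_0^1\|P_jT_t\rho\|\,dt$. For $0<h\le1$ let $C(h)=\{j:\eta/3\le e_j(h)\le\frac1{2n}\}$. Apply Proposition 4 to $S=T_h$, $L=\lceil1/h\rceil$ and $T_s\rho$, and integrate over $s\in[0,h]$. With $K_0=K_0(n,\delta^2,\eta/3)$, this gives
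$$\sum_{j\in C(h)}w_j\le K_0h.$$

Let $j\in F(r)$ and $0<h<\tau_j$. Both $e_j(h)$ and $e_j(\tau_j-h)$ are less than $\eta$. Since $e_j(\tau_j)=\eta$, at least one of them is at least $\eta/3$. So $j\in C(h)$ for a set of $h\in(0,\tau_j)$ of measure at least $\tau_j/2$, and
$$\int_0^r1_{\{j\in C(h)\}}\frac{dh}h\ge\frac12.$$
By Tonelli's theorem, $\sum_{j\in F(r)}w_j\le2K_0r$. ∎

## 6. There are no arbitrarily noisy blocks

**Proposition 6.** *Put $\bar e(t)=\sup_je_j(t)$. For every $\eta>0$ there is $t_0=t_0(n,\delta,\eta)>0$ such that $\bar e(t)\le\eta$ for $t\le t_0$.*

*Proof.* Fix an integer $N>8(d+1)/\delta^2$. We may assume $\eta\le1/(10N^2)$, which implies $\eta\le\min(\frac1{2n},\frac\delta4)$. Take $K$ from Corollary 5, and choose $0<\lambda\le\eta$ with $K\lambda\le1/(2N)$. Then also $K\lambda\le\delta/4$. Define
$$r_a=\lambda^{3N+1-a},\qquad W_a=\frac1{r_a}\int_0^{r_a}T_s\,ds\qquad(0\le a\le3N),$$
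$$V_k=W_{3k-2}-W_{3k-1}\qquad(1\le k\le N).$$
It suffices to show that $F(r_0)$ is empty. Suppose that $\rho$ is a state in a block of $F(r_0)$. We estimate $\sum_k\|V_k\rho\|$ in two ways.

*Lower bound.* Let $r_0\le r\le1$ and $0\le s\le r$, and put $x=(1-P_{F(r)})T_s\rho$. For each $j\notin F(r)$ choose a unitary conjugation $\alpha_j$ within $\eta$ of $\Phi_j(s)$. Put
$$y=\sum_{j\notin F(r)}\alpha_j^{-1}P_jx.$$
By (1), $\|T_sy-x\|\le2\eta$. Since $\rho$ and $y$ lie in disjoint sets of blocks, $\|\rho-y\|\ge1$. Hence
$$\delta\le\|T_s(\rho-y)\|\le\|P_{F(r)}T_s\rho\|+2\eta.$$
Take $r=r_{3k-2}$ and average over $s\in[0,r]$. The norm is additive on positive elements, so $\|P_{F(r)}W_{3k-2}\rho\|\ge\delta/2$. By Corollary 5, $\|P_{F(r)}W_{3k-1}\rho\|\le K\lambda\le\delta/4$. Therefore
$$\sum_k\|V_k\rho\|\ge N\delta/4.\tag{6}$$

*Upper bound.* The $W_a$ commute, and $\|T_sW_b-W_b\|\le2s/r_b$. So $\|W_aW_b-W_{\max(a,b)}\|\le\lambda$ for $a\ne b$.

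Fix $j\notin F(\lambda)$ and put $E_a=P_jW_a|_{X_j}$. Since all $r_a\le\lambda$, we have $\|(1-P_j)W_aP_j\|\le\eta$. Thus
$$\|E_aE_b-E_{\max(a,b)}\|\le2\eta\qquad(a\ne b).$$
Put $D_k=E_{3k-2}-E_{3k-1}$ and $Q_k=E_{3k-3}-E_{3k}$. Expanding the products gives
$$\|Q_kD_k-D_k\|\le8\eta,\qquad\|Q_lD_k\|\le8\eta\quad(l\ne k).$$

Let $v\in X_j$ have norm one. Those vectors $D_kv$ whose norm exceeds $8N\eta$ are linearly independent. Indeed, given a nontrivial relation among them, let $l$ index a coefficient of largest modulus. Applying $Q_l$ to the relation gives $\|D_lv\|\le8N\eta$, a contradiction. So there are at most $d$ such vectors, and
$$\sum_k\|V_kv\|\le2d+8N^2\eta+2N\eta\le2d+1.$$

By Corollary 5 there is $t\in[0,1]$ with $\|P_{F(\lambda)}T_t\rho\|\le1/(2N)$. Decompose $T_t\rho$ into blocks. Use the last estimate outside $F(\lambda)$, and $\|V_k\|\le2$ inside it. Since $V_k$ commutes with $T_t$,
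$$\delta\sum_k\|V_k\rho\|\le\sum_k\|V_kT_t\rho\|\le2d+2.$$
With (6), this gives $N\le8(d+1)/\delta^2$, a contradiction. ∎

## 7. Proof of Theorem A

We need two elementary lemmas.

**Lemma 7.** *Let $g:(0,t_0]\to[0,\frac1{2a}]$ satisfy $g(2t)\ge2g(t)-ag(t)^2$ for $t\le t_0/2$. Then $g(t)\le2t/(at_0)$.*

*Proof.* The function $\ell=-\log(1-ag)$ satisfies $\ell(2t)\ge2\ell(t)$ and $ag\le\ell\le1$. Double $t$ until it lies in $(t_0/2,t_0]$. ∎

**Lemma 8.** *There are $c_1,c_2,c_3>0$, depending only on $n$, such that every operation $\Phi$ on $M_r$, $r\le n$, with $e(\Phi)\le c_1$ satisfies*
$$c_2\,e(\Phi)\le-\log|\det\Phi|\le c_3\,e(\Phi).$$

*Proof.* The upper bound holds because $\det$ is Lipschitz on contractions and has modulus one on unitary conjugations.

For the lower bound, let $r-\mu$ be the largest eigenvalue of the Choi matrix of $\Phi$. For a unitary conjugation this eigenvalue is $r$, so $0\le\mu\le r^2e(\Phi)$. Choose Kraus operators $V_0,V_1,\dots$ that are orthogonal in the Hilbert–Schmidt inner product, with $\operatorname{tr}V_0^*V_0=r-\mu$ the largest squared norm. After composing $\Phi$ with a unitary conjugation, we may assume $V_0\ge0$.

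From $\sum_aV_a^*V_a\le1$ and $\operatorname{tr}(1-V_0^2)=\mu$ we get
$$\|1-V_0\|_\infty\le\mu,\qquad\Big\|\sum_{a\ge1}V_a^*V_a\Big\|_\infty\le\mu.$$
Hence $\Lambda=\Phi-\mathrm{id}$ satisfies $e(\Phi)\le\|\Lambda\|\le3\mu$. By Bessel's inequality, the trace of $\Phi$ as a linear map is $\sum_a|\operatorname{tr}V_a|^2\le r(r-\mu)$. So $\operatorname{Tr}\Lambda\le-r\mu$. For small $c_1$ it follows that
$$\log|\det\Phi|=\operatorname{Tr}\Lambda+O_n(\|\Lambda\|^2)\le-\mu/2\le-e(\Phi)/6.\qquad∎$$

**Step 1: $\bar e(t)=O(t)$.** Since $X$ is an $\ell^1$-sum, (1) gives $\|P_jT_t(1-P_j)\|\le\bar e(t)$. By (5),
$$\|\Phi_j(2t)-\Phi_j(t)^2\|\le\bar e(t)^2.\tag{7}$$
Put $\beta(t)=\sup_j(-\log|\det\Phi_j(t)|)$. By Proposition 6 and Lemma 8, $\beta$ is comparable to $\bar e$ for small $t$, and it tends to zero at a rate depending only on $n,\delta$.

The function $\log|\det|$ is Lipschitz on the contractions with $|\det|\ge\frac12$. So (7) gives $\beta(2t)\ge2\beta(t)-a\beta(t)^2$ for small $t$, with $a=a(n)$. By Lemma 7, there is $C_1=C_1(n,\delta)$ such that $\bar e(t)\le C_1t$ for small $t$.

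**Step 2: the Hamiltonian.** Fix $j$ and put $g(t)=\|\Phi_j(t)-\mathrm{id}\|+t$. Then $g(t)\to0$ as $t\to0$, and (7) gives
$$g(2t)\ge2g(t)-(1+C_1^2)g(t)^2$$
for small $t$. By Lemma 7, $\|\Phi_j(t)-\mathrm{id}\|=O(t)$, with a constant that may depend on $j$.

Let $t_k=2^{-k}$, and let $\alpha_{j,k}$ be a unitary conjugation nearest to $\Phi_j(t_k)$. It is within $O(t_k)$ of the identity. So $\alpha_{j,k}=\exp(-it_k[H_{j,k},\cdot])$ for Hermitian matrices $H_{j,k}$ that are bounded in $k$. Pass to a subsequence along which $H_{j,k}\to H_j$ for every $j$. Let
$$\alpha_t=\bigoplus_j\exp(-it[H_j,\cdot]).$$
This is a $C_0$-group of isometries of $X$. Call its generator $A$.

By (1) and Step 1, $\|T_{t_k}-\bigoplus_j\alpha_{j,k}\|\le2C_1t_k$ for large $k$. Raise both contractions to the power $\lfloor t/t_k\rfloor$, telescope, and take strong limits. This gives
$$\|T_t-\alpha_t\|\le2C_1t.\tag{8}$$

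**Step 3: the domains.** By (8), $T_t$ is invertible for small $t$, so $T$ extends to a $C_0$-group.

The space $X$ is a separable dual space. It therefore has the Radon–Nikodým property, so Lipschitz curves in $X$ are differentiable almost everywhere. An orbit of a $C_0$-group that is differentiable at one point is differentiable everywhere. Consequently
$$D(G)=\{x:\|T_tx-x\|=O(t)\},\qquad D(A)=\{x:\|\alpha_tx-x\|=O(t)\}.$$
By (8) these sets coincide, and $\|Gx-Ax\|\le2C_1\|x\|$ on them. Thus $G=A+B$ with $\|B\|\le2C_1$. (This use of an $O(t)$ estimate is classical; compare [6].)

Finally, $t\mapsto\alpha_{-t}T_tx$ has derivative $Bx$ at $0$ for all $x$ in the dense set $D(G)$. Chernoff's product formula gives $e^{tB}=\lim_m(\alpha_{-t/m}T_{t/m})^m$ strongly. So $e^{tB}$ is an operation for every $t\ge0$. ∎

## 8. Proof of Theorem B

Theorem A gives (1)⇒(2), and (2)⇒(3) is immediate. Assume that condition (1) fails. We construct an invertible QMS without bounded noise.

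If $T$ has bounded noise, Duhamel's formula gives $\|T_t-e^{tA}\|\le t\|B\|$. Automorphisms preserve projections. So every projection $q\in\mathcal M$ satisfies
$$\|T_t^*(q)-T_t^*(q)^2\|\le3t\|B\|.\tag{9}$$

By the type decomposition [7, Chapter V], at least one of the following holds.

* **(a)** $\mathcal M$ contains mutually orthogonal, not necessarily unital, copies of $M_{m+1}$ for infinitely many $m$.
* **(b)** $\mathcal M$ has a direct summand $L^\infty(\mathbb R\times\{1,2\})\otimes M_k$ for some finite $k$.

Indeed, (a) holds if $\mathcal M$ has a summand of type $\mathrm I_\infty$, or summands of type $\mathrm I_k$ for infinitely many $k$. It also holds if $\mathcal M$ has a summand of type II or III: take infinitely many orthogonal nonzero projections there and halve them repeatedly. Otherwise $\mathcal M=\bigoplus_{k\le n}Z_k\otimes M_k$ with each $Z_k$ abelian. Since condition (1) fails, some $Z_k$ has a diffuse summand, and separability gives (b).

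**Case (a).** In the copy of $M_{m+1}$, use an orthonormal basis $\xi_0,\dots,\xi_m$ and put
$$v_m=\sum_{k=1}^m\xi_k,\qquad H_m=\sum_{k=1}^m2\pi k\,\xi_k\xi_k^*,\qquad L_m=\tfrac12\xi_0v_m^*.$$
Let $V_t\in\mathcal M$ equal $\exp(-itH_m-\frac t2L_m^*L_m)$ on each copy, and the identity on the complement of their units. Define
$$T_t^*(a)=V_t^*aV_t+J_t(a),\qquad J_t(a)=\sum_m\int_0^tV_s^*L_m^*aL_mV_s\,ds.$$
We have $J_t(1)=1-V_t^*V_t$, so these maps are normal, unital and completely positive. The identities $V_tL_m=L_m$ and $L_{m'}L_m=0$ give the semigroup law. Strong continuity on $\mathcal M_*$ follows because $V_t$ and $V_t^*$ tend strongly to $1$.

To prove invertibility, fix $m$ and $x\in\mathbb C^{m+1}$. Put $y(t)=v_m^*V_tx$ and $y_0(t)=v_m^*e^{-itH_m}x$. Duhamel's formula gives
$$y=y_0-\tfrac18\mathcal Ky,\qquad(\mathcal Ky)(t)=\sum_{k=1}^m\int_0^te^{-2\pi ik(t-s)}y(s)\,ds.$$
In $L^2(0,1)$,
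$$\operatorname{Re}\langle y,\mathcal Ky\rangle=\frac12\sum_{k=1}^m\Big|\int_0^1e^{2\pi iks}y(s)\,ds\Big|^2\ge0.$$
Hence $\|y\|_2\le\|y_0\|_2\le\|x\|$, the last step by Parseval. It follows that
$$\|x\|^2-\|V_1x\|^2=\tfrac14\|y\|_2^2\le\tfrac14\|x\|^2.$$
So $V_1$ is invertible with $\|V_1^{-1}\|^2\le\frac43$, and $\|J_1\|\le\frac14$. By a Neumann series, $T_1$ is invertible and $\|T_1^{-1}\|\le2$.

Now take $q=\sum_{k=1}^m\xi_k\xi_k^*$ in the copy of $M_{m+1}$. Then $J_t(q)=0$, and as $t\to0$,
$$T_t^*(q)=q-\tfrac t4v_mv_m^*+O(t^2),\qquad T_t^*(q)-T_t^*(q)^2=\tfrac t4v_mv_m^*+O(t^2).$$
Since $\|v_m\|^2=m$, inequality (9) would force $\|B\|\ge m/12$ for infinitely many $m$. So $T$ does not have bounded noise. The same construction on the single algebra $M_n$ shows that $C(n,\frac12)\ge(n-1)/12$.

**Case (b).** Let a particle move at unit speed along one of two lines, and switch lines with probability $\frac14$ when it crosses the origin. On $L^1(\mathbb R;\mathbb C^2)$ this is the Markov semigroup
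$$(T_tf)(x)=\begin{cases}Qf(x-t),&0\le x<t,\\ f(x-t),&\text{otherwise,}\end{cases}\qquad Q=\frac14\begin{pmatrix}3&1\\1&3\end{pmatrix}.$$
Each $T_t$ is invertible because $Q$ is. Tensor with the identity on $M_k$, and extend by the identity to the rest of $\mathcal M$.

Let $q$ be the indicator of the first line. For every $t>0$, the function $T_t^*(q)$ equals $\frac34$ on a set of positive measure. So the left side of (9) is at least $\frac3{16}$ for all $t>0$, and $T$ does not have bounded noise. ∎
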